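\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cU}{\mathcal U}
\newcommand{\sD}{\mathsf D}\newcommand{\sR}{\mathsf R}\newcommand{\sP}{\mathsf P}
\newcommand{\sy}{\mathsf s}\newcommand{\ri}{\mathsf r}
\newcommand{\db}{\bar\partial}\newcommand{\eps}{\varepsilon}

\title{The HcscK equations with prescribed metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
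\maketitle

\begin{abstract}
\noindent We study Scarpa and Stoppa's hyperk\"ahler extension of the Fujiki--Donaldson reduction with the metric held fixed. On a compact manifold of complex dimension at least two, we show that every K\"ahler or almost K\"ahler metric solves the real and complex moment map equations for a suitable smooth compatible Higgs field. These Higgs fields are dense in $C^{0,1/2}$ among the zeroes of the complex moment map, and the exponent is optimal. In particular, solutions exist for every K\"ahler metric on the ruled surfaces of Scarpa and Stoppa. On those surfaces we also prove that there is no symmetric solution with $\db$-closed Higgs field once the fibres are large.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2n$, and let $\mathscr J$ be the space of compatible almost complex structures. By work of Fujiki \cite{Fu} and Donaldson \cite{Do97}, the Hermitian scalar curvature $s$ is a moment map for the action of $\mathrm{Ham}(M,\omega)$ on $\mathscr J$. The constant scalar curvature K\"ahler (cscK) equation $s=\hat s$ is thus a counterpart of the Hermitian Yang--Mills equation, whose lift to the cotangent bundle gives Hitchin's equations \cite{Hi}.

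The corresponding lift of the cscK equation is due to Donaldson \cite{Do03} for $n=1$ and to Scarpa and Stoppa \cite{SS18} in general. A potential $\rho$ found by Biquard and Gauduchon \cite{BG} makes a neighbourhood $\cU\subset T^*\!\mathscr J$ of the zero section hyperk\"ahler. By \cite[Theorem 1.2]{SS18} the complex and real moment maps are
\begin{align}
\langle\fm_{\mathbb C}(J,\alpha),h\rangle&=-\frac12\int_M\mathrm{Tr}(\alpha^\intercal\cL_{X_h}J),\label{mC}\\
\langle\fm_{\mathbb R}(J,\alpha),h\rangle&=\int_M2(s-\hat s)h+\int_Md^c\rho\,(\cL_{X_h}J,\cL_{X_h}\alpha).\label{mR}
\end{align}
The \emph{HcscK equations} are $\fm_{\mathbb C}=\fm_{\mathbb R}=0$. The \emph{Higgs field} $\alpha\in T_J^*\!\mathscr J$ is by definition \emph{compatible} with the metric: lowering an index gives a symmetric tensor. We write $\cU_J=\cU\cap T^*_J\!\mathscr J$.

A basic question is whether a Higgs field can compensate for the absence of a cscK metric. Scarpa and Stoppa consider $\mathbb P(\mathcal O\oplus T\Sigma)$ over a hyperbolic curve, with classes $[\omega_m]=[\pi^*\omega_\Sigma]+m\,c_1(\mathcal O(1))$, none of which contains a cscK metric. They obtain solutions for all sufficiently small $m>0$ (\cite[Theorem 1.5]{SS18}, see also \cite{Sc20}). As they point out, their Higgs field is not compatible, so they have to extend the equations beyond $T^*\!\mathscr J$. Compatible solutions were constructed on curves \cite{Do03,Ho,SS21}, and on abelian varieties and K-stable toric surfaces \cite{SS20}. In the toric case, torus-invariant solutions force uniform K-stability \cite{SS20}. In these constructions the metric is an unknown.

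Our first result shows that in higher dimension the metric can be prescribed arbitrarily.

\begin{theorem}\label{thm:all}
Suppose $n\ge2$. For every $J\in\mathscr J$ there is a smooth $\alpha\in\cU_J$ such that $(J,\alpha)$ solves the HcscK equations. In particular, every K\"ahler metric on a compact complex manifold of dimension at least two solves them with a smooth compatible Higgs field.
\end{theorem}

On the ruled surfaces above, this gives compatible solutions for every $m>0$ and every K\"ahler metric in $[\omega_m]$. The theorem is false for $n=1$ (Remark \ref{rem:sharp}). It is the case $\alpha_0=0$, $F=0$ of the following statement, which also finds the exact regularity at which the real moment map starts to constrain the Higgs field.

\begin{theorem}\label{thm:dense}
Suppose $n\ge2$. Fix $J\in\mathscr J$, a smooth $\alpha_0\in\cU_J$, a smooth real function $F$ of zero average, and a finite-dimensional space $\cH$ of smooth Higgs fields. Then $\alpha_0$ is a limit in $C^{0,1/2}$ of smooth fields $\alpha\in\cU_J$ satisfying
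\begin{equation}\label{target}
\fm_{\mathbb R}(J,\alpha)=F,\qquad\fm_{\mathbb C}(J,\alpha)=\fm_{\mathbb C}(J,\alpha_0),\qquad\alpha-\alpha_0\perp_{L^2}\cH .
\end{equation}
For $\gamma>1/2$, it is a limit in $C^{0,\gamma}$ of such fields only if $\fm_{\mathbb R}(J,\alpha_0)=F$.
\end{theorem}

When $J$ is integrable, call $\alpha$ \emph{closed} if $\bar\alpha^\intercal\in\mathcal A^{0,1}(T^{1,0}M)$ is $\db$-closed. This is not one of the moment map equations. It is not assumed in \cite{SS20}, nor in the theorems above. It is assumed in Scarpa's stability conjecture \cite{Sc23}, and the incompatible field of \cite{SS18} satisfies it. Closedness cannot be added to Theorem \ref{thm:all} (Remark \ref{rem:sharp}). One might still hope to keep it for all $m$ in the construction of \cite{SS18}, which uses Calabi ansatz metrics and an \emph{invariant} Higgs field, meaning one whose lift to the universal cover is preserved by $\mathrm{PSL}_2(\mathbb R)$. Our last result rules this out.

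\begin{theorem}\label{thm:closed}
For $m\ge3$, the HcscK equations on $\mathbb P(\mathcal O\oplus T\Sigma)$ have no solution consisting of a Calabi ansatz metric in $[\omega_m]$ and a closed, invariant, compatible Higgs field.
\end{theorem}

The bound $3$ is not claimed to be optimal, and we leave open the existence of closed solutions without symmetry for large $m$.

The mechanism behind Theorem \ref{thm:dense} is that a wave of frequency $\lambda$ and amplitude $\lambda^{-1/2}$, polarised in the kernel of the linearised equations, changes $\fm_{\mathbb R}$ by a Poisson bracket of size one. This is a version of Nash's twist \cite{Na54}. We adjust the amplitudes to high order by the iteration of K\"all\'en \cite{Ka}. We cancel oscillating errors by a WKB expansion, in the spirit of the repeated integration by parts of Cao, Hirsch and Inauen \cite{CHI}. The corrections then decay faster than any power of the frequency, and Nash's smoothing \cite{Na56,Ha} gives a smooth limit. The rigidity above the exponent $1/2$ is of the same kind as for H\"older maps into the Heisenberg group \cite{HMS}.

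Section \ref{sec:prelim} describes the moment maps on a fibre of $T^*\!\mathscr J$. Section \ref{sec:waves} constructs the oscillating corrections, and Section \ref{sec:iter} iterates them to prove Theorem \ref{thm:dense}. Section \ref{sec:ruled} contains the proof of Theorem \ref{thm:closed}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Notation and conventions}

Fix $J\in\mathscr J$ and $n\ge2$. Integrals are taken against $\omega^n/n!$, and $X_h=J\,\mathrm{grad}\,h$. We fix a connection $\nabla$ on $TM$ preserving $\omega$ and $J$, with torsion $T$. All tensors are smooth, and $\|\cdot\|_k$ is the $C^k$ norm.

Lowering an index identifies Higgs fields with sections of $E=S^2(T^{1,0}M)^*$. By Takagi's factorisation, each $a\in E$ is diagonal in some unitary frame, with entries $a_1\ge\dots\ge a_n\ge0$. We scale the identification so that $\cU_J$ consists of the sections of $\cN=\{a_1<1\}$. The Biquard--Gauduchon potential is then (\cite[\S2]{SS20}, \cite[\S1]{Sc23})
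\[
\rho(a)=\sum_j\Big(1-w_j+\log\frac{1+w_j}2\Big),\qquad w_j=\sqrt{1-a_j^2}.
\]
It is smooth on $\cN$, and $\mathrm{Sp}(2n)$-invariant as a function of $(J,a)$. The restriction of $d^c\rho$ to a fibre of $\cN$ is $\chi_a(v)=-d\rho_a(iv)$. By \cite{BG}, $\varpi=d\chi$ is a K\"ahler form on each fibre. With these conventions, for a holomorphic quadratic differential on a curve, \eqref{mR} is Donaldson's expression $2(s-\hat s)+\Delta\log(1+w_1)$, as in \cite{SS18}. The normalising constants matter only in Section \ref{sec:ruled}.

Let $a$ be diagonal, and let $\pi$ be the orthogonal projection onto a complex subspace of the tangent space. The infinitesimal action of $J\pi$ is $J\pi\cdot a=-i\big(a(\pi\cdot,\cdot)+a(\cdot,\pi\cdot)\big)$. Since $d\rho_a(v)=\sum_ja_j(1+w_j)^{-1}\mathrm{Re}\,v_{jj}$, we have
\begin{equation}\label{nu}
\chi_a(J\pi\cdot a)=-2\sum_j(1-w_j)\pi_{jj}.
\end{equation}

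Define an operator $\sD$ from $1$-forms to functions by $\int h\,\sD\zeta=\int\zeta(X_h)$. Then $\sD\sD^*=\Delta$. Put $\sR=\sD^*\Delta^{-1}$, where $\Delta^{-1}$ is the Green operator, so that $\sD\sR$ is the identity on functions of zero average. The Schauder estimates give
\begin{equation}\label{schauder}
\|\sR u\|_k\le C_k\|u\|_k,\qquad\|\sR\sD\zeta\|_0\le C\|\zeta\|_{C^{0,1/8}}.
\end{equation}

\subsection{The moment maps on a cotangent fibre}

Write $\fm_{\mathbb C}(J,\alpha)=\cC\alpha$ and $\fm_{\mathbb R}(J,\alpha)=2(s-\hat s)+\fm(\alpha)$. On tensors we have $\cL_X=\nabla_X-\Gamma_X\cdot{}$, where $\Gamma_X=\nabla X+T(X,\cdot)$. Let $\Gamma_X^+$ be the component of $\Gamma_X$ in $\mathfrak u(TM)$.

\begin{lemma}\label{lem:form}
For Hamiltonian $X$,
\begin{equation}\label{dc}
d^c\rho\,(\cL_XJ,\cL_X\alpha)=\chi_\alpha(\nabla_X\alpha-\Gamma_X^+\cdot\alpha).
\end{equation}
Consequently
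\begin{equation}\label{eta}
\fm(\alpha)=\sD\eta(\alpha),\qquad\eta(\alpha)=\chi_\alpha(\nabla\alpha)+\sP\nu(\alpha),
\end{equation}
where $\nu(a)\in\mathfrak u(TM)^*$ is $\Gamma\mapsto\chi_a(\Gamma\cdot a)$, and $\sP$ is the adjoint of the first order operator $X\mapsto-\Gamma_X^+$.
\end{lemma}

\begin{proof}
Since $\cL_X\omega=0$, the endomorphism $\Gamma_X$ lies in $\mathfrak{sp}(TM)$, and
\[
(\cL_XJ,\cL_X\alpha)=(0,\nabla_X\alpha)-\Gamma_X\cdot(J,\alpha).
\]
The part $\Gamma_X^+$ fixes $J$. The elements of $\mathfrak{sp}$ anticommuting with $J$ generate the transvections of $\mathrm{Sp}(2n)/\mathrm U(n)$ through $J$. So they span the horizontal space of the Levi-Civita connection at $(J,\alpha)$, which is a complex subspace. By invariance $d\rho$ vanishes on this subspace, hence so does $d^c\rho$. This proves \eqref{dc}, and \eqref{eta} follows on integrating by parts.
\end{proof}

The linearisation of $(\cC,\fm)$ at $\alpha$ is a real-linear operator of second order. Its principal symbol at a covector $\xi$ depends only on $\xi$ and $a=\alpha(x)$. We denote it by $\sy_{a,\xi}:E_x\to\mathbb C\oplus\mathbb R$, and call $(a,\xi)$ \emph{regular} if $\sy_{a,\xi}$ is onto. Regularity is an open condition, unchanged when $\xi$ is multiplied by a nonzero real number.

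\begin{lemma}\label{lem:symbol}
\begin{enumerate}
\item[(i)] The symbol of $\cC$ is a nonzero constant multiple of $v\mapsto v(\xi^\sharp,\xi^\sharp)$.
\item[(ii)] For each nonzero $a\in\cN$ there is a covector $\xi$ with $(a,\xi)$ regular.
\item[(iii)] The restriction of $\varpi_a$ to $\ker\sy_{a,\xi}$ is not zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The symbol of $h\mapsto\Gamma_{X_h}$ is $\xi\otimes J\xi^\sharp$. Inserting this in \eqref{mC}, with $\cL_XJ=-[\Gamma_X,J]$, gives (i).

The unitary part of $\xi\otimes J\xi^\sharp$ is $\frac12|\xi|^2J\pi_\xi$, where $\pi_\xi$ projects onto the complex line through $\xi^\sharp$. The first term of $\eta$ does not contribute to $\sy_{a,\xi}$, because $\xi(J\xi^\sharp)=0$. So the real component of $\sy_{a,\xi}$ is a nonzero multiple of
\[
\ell(v)=\frac d{dt}\Big|_{t=0}\nu(a+tv)(J\pi_\xi).
\]
Let $a$ be diagonal in the frame $e_1,\dots,e_n$. Take $\xi^\sharp$ with $(1,0)$-part $e_1+ie_2$, and $v=\mathrm{diag}(1,1,0,\dots,0)$. Then $v(\xi^\sharp,\xi^\sharp)=0$, while \eqref{nu} gives $\ell(v)=-a_1/w_1-a_2/w_2\neq0$. This proves (ii).

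Finally, $\ker\sy_{a,\xi}$ contains the complex subspace defined by $v(\xi^\sharp,\xi^\sharp)=\ell(v)=\ell(iv)=0$. Its dimension is at least $n(n+1)/2-2\ge1$. As $\varpi_a$ is K\"ahler, (iii) follows.
\end{proof}

\subsection{The linear constraints}

Let $\cA\beta=(\cC\beta,\mathrm{pr}_{\cH}\beta)$, where $\mathrm{pr}_\cH$ is the $L^2$ projection onto $\cH$. Let $\Pi$ be the $L^2$ projection onto $\cK=\ker\cA$. The last two conditions in \eqref{target} say that $\alpha\in\alpha_0+\cK$. We have
\begin{equation}\label{proj}
\|\beta-\Pi\beta\|_k\le C_k\|\cA\beta\|_k,\qquad\text{hence}\qquad\|\Pi\beta\|_k\le C_k\|\beta\|_{k+2}.
\end{equation}
Indeed, $\cC\cC^*$ is elliptic by Lemma \ref{lem:symbol}(i). So the projection $\Pi_0=1-\cC^*(\cC\cC^*)^{-1}\cC$ onto $\ker\cC$, defined with the Green operator, satisfies $\|\beta-\Pi_0\beta\|_k\le C_k\|\cC\beta\|_k$. The difference $\Pi_0\beta-\Pi\beta$ is the projection of $\beta$ onto the finite-dimensional space $\Pi_0\cH$. It is controlled by $\langle\beta,\Pi_0\beta'\rangle=\langle\beta,\beta'\rangle-\langle\beta-\Pi_0\beta,\beta'\rangle$ for $\beta'\in\cH$.

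\section{Oscillating Higgs fields}\label{sec:waves}

In this section $E$ is regarded as a real bundle. Exponentials, conjugates and real parts refer to its complexification $E\otimes_{\mathbb R}\mathbb C$, and all multilinear maps are extended complex-linearly.

We fix an integer $N\ge1$ and use parameters $1\le\mu\le\lambda$, with $\eps=\mu/\lambda$. The notation $u=O_\mu(t)$ means that $\|u\|_k\le C_kt\mu^k$ for all $k\ge0$. The constants may depend on $N$, on the fixed geometric data and on the constants in the hypotheses, but not on $\lambda$, $\mu$ or $t$. Such bounds multiply. A smooth function of an $O_\mu(1)$ field with values in a fixed compact set is again $O_\mu(1)$. For fixed real $\varphi$ we have $e^{i\lambda\varphi}O_\mu(t)=O_\lambda(t)$.

\subsection{Approximate solutions of linear equations}

\begin{lemma}\label{lem:wkb}
Let $L$ be a second order operator whose coefficients of order $j$ are $O_\mu(\mu^{2-j})$. Let $\varphi$ be a fixed real function and $S$ a compact set. Suppose that, near $S$, we have $d\varphi\ne0$ and the symbol $\sy$ of $L$ at $d\varphi$ has a right inverse $\ri=O_\mu(1)$. Then there is a linear differential operator $G_\varphi$ such that, for all $p=O_\mu(t)$ supported in $S$,
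\[
G_\varphi p=p+O_\mu(\eps t),\qquad L(e^{i\lambda\varphi}G_\varphi p)=-\lambda^2e^{i\lambda\varphi}\big(\sy p+O_\mu(\eps^Nt)\big).
\]
Moreover, $\mathrm{pr}_\cH(e^{i\lambda\varphi}G_\varphi p)=O_1(\eps^Nt)$.
\end{lemma}

\begin{proof}
Write $e^{-i\lambda\varphi}Le^{i\lambda\varphi}=-\lambda^2(\sy+L_1)$. Then $L_1$ maps $O_\mu(t)$ to $O_\mu(\eps t)$. The operator $G_\varphi=\sum_{j=0}^{N-1}(-\ri L_1)^j$ satisfies $(\sy+L_1)G_\varphi=\sy+L_1(-\ri L_1)^{N-1}$. The last assertion follows from $N$ integrations by parts along $\mathrm{grad}\,\varphi$.
\end{proof}

Lemma \ref{lem:symbol}(ii) needs a nonzero Higgs field, which we can arrange by a small perturbation.

\begin{lemma}\label{lem:nonzero}
There are $\beta\in\cK$, arbitrarily small in $C^\infty$, such that $\alpha_0+\beta$ vanishes nowhere.
\end{lemma}

\begin{proof}
Let $v\in E_x$. Since $n\ge2$, the quadratic form $v$ has a nonzero isotropic vector. So there is $\xi\neq0$ with $v(\xi^\sharp,\xi^\sharp)=0$. Choose $\varphi$ with $\varphi(x)=0$ and $d\varphi_x=\xi$. Extend $v$ to a section $p$, supported near $x$, in the kernel of the symbol of $\cC$ at $d\varphi$.

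Apply Lemma \ref{lem:wkb} with $L=\cC$, $\mu=1$ and $N=3$. As $\lambda\to\infty$, the field $\beta_\lambda=\mathrm{Re}(e^{i\lambda\varphi}G_\varphi p)$ satisfies $\beta_\lambda(x)\to v$ and $\|\cA\beta_\lambda\|_0\to0$. By \eqref{proj}, $(\Pi\beta_\lambda)(x)\to v$. Thus evaluation $\cK\to E_x$ has dense image, and so is onto.

By compactness, some finite-dimensional $W\subset\cK$ surjects onto every fibre. The map $(x,\beta)\mapsto\alpha_0(x)+\beta(x)$ on $M\times W$ is then transverse to the zero section. Its zero set has dimension $\dim W+2n-n(n+1)<\dim W$, and so projects to a null set in $W$.
\end{proof}

\subsection{The choice of phases}

From now on $\alpha_0\in\cU_J$ is fixed and vanishes nowhere.

\begin{lemma}\label{lem:phases}
There is $r>0$ such that $\cB=\{a\in E_x:x\in M,\ |a-\alpha_0(x)|\le3r\}$ lies in $\cN$, and there are finitely many real functions $f_j,\psi_j$ and vector fields $V_j$ with the following properties. Write $S_j=\mathrm{supp}\,\psi_j$.
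\begin{enumerate}
\item[(i)] $\sum_j\psi_j^2\,df_j=0$, and $\sum_j\psi_j^2\,\zeta(V_j)\,df_j=\zeta$ for every $1$-form $\zeta$.
\item[(ii)] For $a\in\cB$, the pair $(a,df_j)$ is regular over $S_j$. For $j\ne k$, the pairs $(a,df_j\pm df_k)$ are regular over $S_j\cap S_k$.
\item[(iii)] Near $\cB|_{S_j}$ there is a smooth fibre-preserving map $a\mapsto v_j(a)\in E\otimes_{\mathbb R}\mathbb C$ with $\sy_{a,df_j}v_j=0$ and $-i\varpi_a(v_j,\bar v_j)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $x$, the covectors regular for $\alpha_0(x)$ form a nonempty open set, which contains a basis. Choose $2n$ functions whose differentials at $x$ are this basis. Near $\alpha_0(x)$ in $E$, the kernels of the corresponding symbols are vector bundles. By Lemma \ref{lem:symbol}(iii) each has local sections $v',v''$ with $\varpi(v',v'')=-\frac12$. Then $v=v'+iv''$ satisfies (iii).

Choose a finite cover of $M$ by small neighbourhoods of this kind, a common radius $r$, and subordinate cutoffs whose squares sum to $1$. List each of the chosen functions $f$ twice, as $(f,\frac12V)$ and $(-f,-\frac12V)$, with the cutoff of its neighbourhood. Here $V$ is the corresponding element of the dual frame, extended to $M$. This gives (i), (iii) and the first part of (ii).

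Finally, replace $f_j$ by $t^jf_j$ and $\psi_j$ by $t^{-j/2}\psi_j$. This preserves what we have proved. For large $t$, the rest of (ii) follows from compactness and the openness of regularity.
\end{proof}

\subsection{Correcting the real moment map}

\begin{proposition}\label{prop:step}
Let $0<\delta\le1$ and $\sigma=\sqrt{\delta/\lambda}$. Suppose that $\alpha=O_\mu(1)$ and $\|\alpha-\alpha_0\|_0\le2r$, and let $Z=O_\mu(\delta)$ be a real $1$-form. If $\eps$ is small enough, there are a Higgs field $\beta=O_\lambda(\sigma)$ and a $1$-form $R=O_\lambda(\delta\sigma)$ such that
\[
\cA\beta=O_\lambda(\lambda^2\eps^N),\qquad\fm(\alpha+\beta)-\fm(\alpha)=\sD(Z+R)+O_\lambda(\lambda^2\eps^N).
\]
\end{proposition}

\begin{proof}
Let $L$ be the linearisation of $(\cC,\fm)$ at $\alpha$. By \eqref{eta}, its coefficients of order $j$ are $O_\mu(\mu^{2-j})$. By Lemma \ref{lem:phases}(ii), Lemma \ref{lem:wkb} applies with $\ri=\sy^*(\sy\sy^*)^{-1}$ to the phases $f_j$ and $\pm2f_j$ on $S_j$, and to $\pm f_j\pm f_k$ on $S_j\cap S_k$ for $j\neq k$.

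Since $\sigma\le\lambda^{-1/2}\le\eps^{1/2}$ is small, $\alpha+\beta$ has values in $\cB$ when $\beta=O_\lambda(\sigma)$. Taylor's formula gives
\begin{equation}\label{taylor}
\eta(\alpha+\beta)=\eta(\alpha)+D\eta_\alpha(\beta)+Q(\beta,\beta)+O_\lambda(\lambda\sigma^3),
\end{equation}
where $Q$ is the symmetric bilinear operator with
\[
Q(\beta,\beta)=D\chi_\alpha(\beta)(\nabla\beta)+\tfrac12D^2\chi_\alpha(\beta,\beta)(\nabla\alpha)+\tfrac12\sP\big(D^2\nu_\alpha(\beta,\beta)\big).
\]
Here $\chi$ and $\nu$ are differentiated along the fibres. For $p=O_\mu(t)$ and $p'=O_\mu(t')$ we get
\begin{align}
Q(e^{i\lambda\varphi}p,e^{i\lambda\varphi'}p')&=e^{i\lambda(\varphi+\varphi')}O_\mu(\lambda tt'),\label{Q1}\\
2Q(e^{i\lambda\varphi}p,e^{-i\lambda\varphi}p')&=-i\lambda\,\varpi_\alpha(p,p')\,d\varphi+O_\mu(\mu tt').\label{Q2}
\end{align}
To see \eqref{Q2}, note that the exponentials cancel in the last two terms of $Q$, and that $\varpi(p,p')=D\chi(p)(p')-D\chi(p')(p)$.

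\emph{The amplitudes.} For a family of real functions $c=(c_j)$, set
\[
u_j=\sigma e^{i\lambda f_j}G_{f_j}\big(c_j\psi_jv_j(\alpha)\big).
\]
By \eqref{Q2} and Lemma \ref{lem:phases}(iii),
\begin{equation}\label{mean}
2\sum_jQ(u_j,\bar u_j)=\delta\Big(\sum_jc_j^2\psi_j^2\,df_j+B(c,c)\Big).
\end{equation}
Here $B$ is real, symmetric and bilinear, and $B(c,c')=O_\mu(\eps tt')$ for $c=O_\mu(t)$, $c'=O_\mu(t')$. Fix a constant $C_0\ge2+\max_j\|Z(V_j)\|_0/\delta$. Starting from $c^{(0)}=0$, define for $0\le q<N$
\[
\zeta^{(q)}=Z/\delta-B(c^{(q)},c^{(q)}),\qquad c_j^{(q+1)}=\big(C_0+\zeta^{(q)}(V_j)\big)^{1/2}.
\]
For small $\eps$, induction shows that the radicands are at least $1$, that $c^{(q+1)}=O_\mu(1)$, and that $c^{(q+1)}-c^{(q)}=O_\mu(\eps^q)$. Take $c=c^{(N)}$. By Lemma \ref{lem:phases}(i), $\sum_jc_j^2\psi_j^2\,df_j=\zeta^{(N-1)}$. So \eqref{mean} equals
\[
Z+\delta B(c^{(N)},c^{(N)})-\delta B(c^{(N-1)},c^{(N-1)})=Z+O_\mu(\delta\eps^N).
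\]

\emph{The oscillating terms.} Let $\beta_1=\sum_j(u_j+\bar u_j)=O_\lambda(\sigma)$. Lemma \ref{lem:wkb} gives $L\beta_1=O_\lambda(\lambda^2\eps^N)$. By \eqref{Q1} and the previous step,
\[
\sD Q(\beta_1,\beta_1)=\sD Z+\sum_\varphi e^{i\lambda\varphi}g_\varphi+O_\lambda(\lambda\eps^N).
\]
The sum is real and runs over the phases $\pm2f_j$ and $\pm f_j\pm f_k$, $j\ne k$. Each $g_\varphi=O_\mu(\lambda\delta)$ is supported in the corresponding set $S_j$ or $S_j\cap S_k$. Put
\[
\beta_2=\mathrm{Re}\sum_\varphi e^{i\lambda\varphi}G_\varphi\big(\lambda^{-2}\ri(0,g_\varphi)\big)=O_\lambda(\sigma^2).
\]
Then $L\beta_2=-\big(0,\sum_\varphi e^{i\lambda\varphi}g_\varphi\big)+O_\lambda(\lambda\eps^N)$.

For $\beta=\beta_1+\beta_2$ we have $Q(\beta,\beta)-Q(\beta_1,\beta_1)=O_\lambda(\lambda\sigma^3)$. Let $R$ be the sum of this difference and the remainder in \eqref{taylor}. Since $\lambda\sigma^3=\delta\sigma$, applying $\sD$ to \eqref{taylor} gives the claim about $\fm$. The claim about $\cA\beta$ follows from the first component of $L\beta$ and the last assertion of Lemma \ref{lem:wkb}.
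\end{proof}

\section{The equations for a fixed metric}\label{sec:iter}

We keep the data of Lemma \ref{lem:phases}. In this section $F$ is the zero-average function that we wish to write as $\fm(\alpha)$; this absorbs the term $2(s-\hat s)$. The \emph{defect} of $\alpha$ is
\[
Z(\alpha)=\sR\big(F-\fm(\alpha)\big),\qquad\text{so that}\qquad F-\fm(\alpha)=\sD Z(\alpha).
\]
For sections $\alpha,\alpha'$ of $\cB$, formulas \eqref{schauder} and \eqref{eta}, the chain rule and interpolation give
\begin{align}
\|Z(\alpha)\|_k&\le C_k(1+\|\alpha\|_{k+2}),\label{tame}\\
\|\fm(\alpha)-\fm(\alpha')\|_0&\le C(1+\|\alpha\|_2+\|\alpha'\|_2)^2\|\alpha-\alpha'\|_2.\label{lip}
\end{align}
We use linear smoothing operators $\mathsf S_\mu$ as in \cite{Na56,Ha}. For $\mu\ge1$ and $j\le k$ they satisfy
\[
\|\mathsf S_\mu u\|_k\le C_k\mu^k\|u\|_0,\qquad\|u-\mathsf S_\mu u\|_j\le C_k\mu^{j-k}\|u\|_k.
\]

\subsection{The iteration}

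\begin{lemma}\label{lem:stage}
For each $K\in\{\frac14,\frac12,\frac34,\dots\}$ there are an integer $k(K)$, increasing with $K$, a constant $C(K)$ independent of $F$, and a threshold $\Lambda(K)$, with the following property. Let $\lambda\ge\Lambda(K)$ and $\lambda^{-K}\le\delta\le1$. Suppose $\alpha\in\alpha_0+\cK$ satisfies
\[
\|\alpha-\alpha_0\|_0\le r,\qquad\|\alpha\|_{k(K)}\le\lambda^{k(K)+3},\qquad\|Z(\alpha)\|_0\le\delta.
\]
Then, with $\lambda'=\lambda^{3/2}$, there is a section $\alpha'\in\alpha_0+\cK$ of $\cB$ such that
\begin{enumerate}
\item[(a)] $\|\alpha'-\alpha\|_j\le C(K)\sqrt\delta\,(\lambda')^{j-1/2}$ for $0\le j\le K+1$;
\item[(b)] $\|\alpha'\|_k\le(\lambda')^{k+3}$ for $0\le k\le k(K+\frac14)$;
\item[(c)] $\|Z(\alpha')\|_0\le\delta^{3/2}(\lambda')^{-1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $l=\lceil K\rceil+1$ and $\mu=\lambda^{5/4}$. Call a quantity \emph{negligible} if it is $O(\lambda^{-2K-7})$. Let $\tilde\alpha=\mathsf S_\mu\alpha$ and $\tilde Z=\mathsf S_\mu Z(\alpha)$. For $k=k(K)$, the hypotheses and \eqref{tame} give
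\[
\|\alpha-\tilde\alpha\|_{l+2}+\|Z(\alpha)-\tilde Z\|_1\le C\mu^{l+2-k}\lambda^{k+3}.
\]
We choose $k(K)$ so large that this is negligible. This choice depends only on $K$. The threshold $\Lambda(K)$ is chosen afterwards.

We have $\tilde\alpha=O_\mu(1)$ and $\tilde Z=O_\mu(\delta)$, with constants independent of $\alpha$ and $F$. For large $\lambda$ we also have $\|\tilde\alpha-\alpha_0\|_0\le2r$. Apply Proposition \ref{prop:step} to $\tilde\alpha$ and $\tilde Z$ at frequency $\lambda'$, so that $\eps=\lambda^{-1/4}$. Take $N=N(K)$ so large that $(\lambda')^{l+2}\eps^N$ is negligible. With the resulting $\beta$ and $R$, set
\[
\alpha'=\alpha_0+\Pi(\tilde\alpha+\beta-\alpha_0).
\]
Since $\cA(\tilde\alpha+\beta-\alpha_0)=\cA(\tilde\alpha-\alpha)+\cA\beta$, estimate \eqref{proj} shows that $\|\alpha'-\tilde\alpha-\beta\|_l$ is negligible. Thus $\alpha'-\alpha-\beta$ is negligible in $C^l$. This gives (a) for large $\lambda$, and shows that $\alpha'$ has values in $\cB$. The second estimate in \eqref{proj} gives $\|\alpha'\|_k\le C_k(\lambda')^{k+2}$ for every $k$. This implies (b) for large $\lambda$.

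For (c), up to a term that is negligible in $C^0$ we have
\[
F-\fm(\alpha')=\sD\big(Z(\alpha)-\tilde Z\big)+\big[\fm(\alpha)-\fm(\tilde\alpha)\big]+\big[\fm(\tilde\alpha+\beta)-\fm(\alpha')\big]-\sD R.
\]
The four Higgs fields on the right have $C^2$ norm $O(\lambda^3)$. By \eqref{lip}, the square brackets are $O(\lambda^{-2K-1})$ in $C^0$. Interpolation gives $\|R\|_{C^{0,1/8}}\le C\delta^{3/2}(\lambda')^{-3/8}$. So by \eqref{schauder},
\[
\|Z(\alpha')\|_0\le C\lambda^{-2K-1}+C\delta^{3/2}(\lambda')^{-3/8}.
\]
As $\delta^{3/2}(\lambda')^{-1/4}\ge\lambda^{-3K/2-3/8}$, this gives (c) for large $\lambda$.
\end{proof}

Embed $E$ in a trivial bundle, and let $[u]=\sup|u(x)-u(y)|/d(x,y)^{1/2}$. Then $[u]\le C\|u\|_0^{1/2}\|u\|_1^{1/2}$.

\begin{proposition}\label{prop:exact}
There is a constant $C_*$, independent of $F$, with the following property. Suppose $\alpha\in\alpha_0+\cK$ satisfies $\|\alpha-\alpha_0\|_0<r$ and $\|Z(\alpha)\|_0\le\delta$, where $0<\delta\le1$. Then there is a sequence of smooth $\beta_i\in\cK$ with
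\[
\fm(\alpha+\beta_i)=F,\qquad\|\beta_i\|_0\to0,\qquad\limsup_i\,[\beta_i]\le C_*\sqrt\delta.
\]
\end{proposition}

\begin{proof}
Enlarge the thresholds so that $C(K)\le\Lambda(K)^{1/16}$. Take $\lambda_0$ so large that Lemma \ref{lem:stage} applies to $\alpha$ and $\delta$ with $K=\frac14$, and let $\lambda_{q+1}=\lambda_q^{3/2}$. Put $K_0=K_1=\frac14$. For $q\ge1$, let $K_{q+1}=K_q+\frac14$ if $\lambda_{q+1}\ge\Lambda(K_q+\frac14)$, and $K_{q+1}=K_q$ otherwise. Then $\lambda_q\ge\Lambda(K_q)$ for all $q$, and $K_q\to\infty$.

Starting from $\alpha^{(0)}=\alpha$, we obtain $\alpha^{(q+1)}$ from $\alpha^{(q)}$ by Lemma \ref{lem:stage}, with parameters $K_q$ and $\lambda_q$. The bound for the defect is $\delta_0=\delta$ at the first stage, and $\delta_q=\lambda_q^{-K_q}$ for $q\ge1$. Conclusion (b) supplies the derivative bound for the next stage. Conclusion (c) supplies the defect bound, because $\delta_0^{3/2}\le1$ and
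\[
\delta_q^{3/2}\lambda_{q+1}^{-1/4}=\lambda_{q+1}^{-K_q-1/4}\le\delta_{q+1}\qquad(q\ge1).
\]
By (a), the first increment has $C^0$ norm $O(\lambda_1^{-1/2})$ and seminorm at most $C_*\sqrt\delta$. For $q\ge1$ we have $C(K_q)\le\lambda_q^{K_q/4}$, so
\begin{equation}\label{incr}
\|\alpha^{(q+1)}-\alpha^{(q)}\|_j\le\lambda_{q+1}^{\,j-1/2-K_q/6}\qquad(0\le j\le K_q+1).
\end{equation}
For large $\lambda_0$ the condition $\|\alpha^{(q)}-\alpha_0\|_0\le r$ therefore persists, and the construction continues for all $q$.

Since $K_q\to\infty$, \eqref{incr} shows that $\alpha^{(q)}$ converges in $C^\infty$. The limit lies in $\alpha_0+\cK$ and has zero defect. The increments with $q\ge1$ have total $C^{0,1/2}$ norm at most $C\sum_{q\geq1}\lambda_{q+1}^{-1/24}$. Letting $\lambda_0\to\infty$ gives the required sequence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dense}}

By Lemma \ref{lem:nonzero} we may assume, for the density statement, that $\alpha_0$ vanishes nowhere. We first note that if $u$ is smooth and $\|\beta_i\|_0\to0$, then
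\begin{equation}\label{max}
\limsup_i\,[u+\beta_i]\le\max\big([u],\limsup_i\,[\beta_i]\big).
\end{equation}
Indeed, the H\"older quotient of $u+\beta_i$ is at most $C\|u\|_1t^{1/2}+[\beta_i]$ when $d(x,y)\le t$. It is at most $[u]+2\|\beta_i\|_0t^{-1/2}$ when $d(x,y)\ge t$. Let $i\to\infty$ and then $t\to0$.

Choose $D>\|Z(\alpha_0)\|_0$ and an integer $I\ge D$. For $0\le p\le I$, put
\[
F_p=\fm(\alpha_0)+\frac pI\big(F-\fm(\alpha_0)\big).
\]
Starting from $\alpha_0$, we construct $\alpha_p\in\alpha_0+\cK$ with
\[
\fm(\alpha_p)=F_p,\qquad\|\alpha_p-\alpha_0\|_0<\min(r,1/I),\qquad[\alpha_p-\alpha_0]<2C_*\sqrt{D/I}.
\]
The defect of $\alpha_p$ relative to $F_{p+1}$ has norm at most $D/I\le1$. So Proposition \ref{prop:exact} applies, and by \eqref{max} we can take $\alpha_{p+1}=\alpha_p+\beta_i$ for large $i$. The final field $\alpha_I$ solves $\fm(\alpha_I)=F$, and it tends to $\alpha_0$ in $C^{0,1/2}$ as $I\to\infty$.

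Now let $\alpha_0\in\cU_J$ be arbitrary, and suppose $\alpha_i\to\alpha_0$ in $C^{0,\gamma}$ with $\gamma>\frac12$. Since $C^{0,\gamma}$ embeds in the Sobolev space $H^{1/2}$, we have $\chi_{\alpha_i}\to\chi_{\alpha_0}$ in $H^{1/2}$ and $\nabla\alpha_i\to\nabla\alpha_0$ in $H^{-1/2}$. Also $\nu(\alpha_i)\to\nu(\alpha_0)$ uniformly. By \eqref{eta}, $\fm(\alpha_i)\to\fm(\alpha_0)$ as distributions. This proves the last assertion. \qed

\begin{remark}\label{rem:sharp}
Theorem \ref{thm:all} fails for $n=1$. On $\mathbb P^1$, the equation $\cC\alpha=0$ says that the divergence of the quadratic differential $\alpha$ is a holomorphic $1$-form. This form must vanish, so $\alpha$ is holomorphic and vanishes too. Only the round metrics then give solutions.

The theorem also fails if $\alpha$ is required to be closed. On the blow-up of $\mathbb P^2$ at a point, $H^1(T^{1,0}M)=H^1(\mathcal O)=0$. So a closed compatible field has $\bar\alpha^\intercal=\db\,\mathrm{grad}^{1,0}h$ for a complex function $h$. The equation $\cC\alpha=0$ makes $\bar\alpha^\intercal$ orthogonal to all such tensors, so $\alpha=0$. But this surface has no cscK metric, as its automorphism group is not reductive.
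\end{remark}

\section{Closed Higgs fields on a ruled surface}\label{sec:ruled}

Let $M=\mathbb P(\mathcal O\oplus T\Sigma)$, and let $\omega_\Sigma=i\ell\,dz\wedge d\bar z$ be the hyperbolic metric, normalised by $(\log\ell)_{z\bar z}=\ell$. Let $\zeta$ be the fibre coordinate on $T\Sigma$, with $\theta=\arg\zeta$ and $t=\log(\ell|\zeta|^2)$. As in \cite[\S6]{SS18}, whose momentum variable is $x-1$, the Calabi ansatz metrics in the class with parameter $m$ are
\[
\omega=x\,\omega_\Sigma+i\phi(x)\,\partial t\wedge\db t,\qquad dx=\phi\,dt,\qquad1\le x\le b=1+m.
\]
The profile $\phi$ is positive on $(1,b)$, vanishes at the endpoints, and has $\phi'(1)=-\phi'(b)=1$. The volume form pushes forward to a multiple of $x\,dx$. The curvature formulas given there read
\begin{equation}\label{scal}
xs=-1-(x\phi)'',\qquad\hat s=2\kappa,\qquad\text{where }\kappa=\frac2{b^2-1}.
\end{equation}

\subsection{Reduction to ordinary differential equations}

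\begin{lemma}\label{lem:ode}
Suppose $(\omega,\alpha)$ is a solution with $\alpha$ closed, invariant and compatible. Then $w_1=w_2=w(x)$, and $1-w^2=|c|^2e^t\phi/x^3$ for a constant $c$. Setting $y=x\phi w$ and $P=2-\kappa(x^2-1)$, we have $y(1)=y(b)=0$ and
\begin{equation}\label{ode1}
y'=P-xw.
\end{equation}
If $c\neq0$, then on $(1,b)$
\begin{equation}\label{ode2}
\frac{1-3w^2}{w(1-w^2)}\,w'=\frac Py-\frac4x.
\end{equation}
\end{lemma}

\begin{proof}
The fields $V=\zeta\partial_\zeta$ and $H=\zeta(\partial_z-t_z\zeta\partial_\zeta)$, and the forms $\db t$ and $\vartheta=\ell\zeta\,d\bar z$, are invariant. They satisfy $\db V=0$, $\db\vartheta=0$ and $\db H=-\vartheta\otimes V$. The metric duals of $V$ and $H$ are $\phi\,\db t$ and $x\vartheta$. Since $\mathrm{PSL}_2(\mathbb R)$ is transitive on the level sets of $t$, the tensor $A=\bar\alpha^\intercal$ has the form
\[
A=\vartheta\otimes(p_1V+p_2H)+\db t\otimes(p_3V+p_4H),\qquad p_j=p_j(x).
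\]
Closedness means $\phi p_1'+p_4=0$ and $p_2'=0$. Compatibility means $\phi p_1=xp_4$. Hence $p_1=c/x$ and $p_4=c\phi/x^2$. Since $|\vartheta\otimes H|=e^t$ is unbounded, $p_2=0$.

The term $p_3\,\db t\otimes V$ is the average of $A$ under rotation of the fibres, so it is smooth. This forces $p_3/\phi$ to be smooth on $[1,b]$. The term therefore equals $\db\,\mathrm{grad}^{1,0}h$ for a function $h(x)$ with $\phi h''=p_3$. It is pointwise orthogonal to the other terms, so $\cC\alpha=0$ gives $p_3=0$. The two remaining terms both have squared norm $|c|^2e^t\phi/x^3$. This proves the first assertion, after absorbing the normalisation into $c$.

Next take a real function $h=h(x)$. Then $X_h=h'\partial_\theta$ and $\cL_{X_h}=h'\cL_{\partial_\theta}-h''(dx\otimes\partial_\theta)\cdot{}$. The unitary part of $dx\otimes\partial_\theta$ is $\phi J\pi$, where $\pi$ is the vertical projection. Both $\cL_{\partial_\theta}$ and $J\pi$ multiply $A$ by $i$, and hence $\alpha$ by $-i$. By \eqref{nu}, $\chi_\alpha(i\alpha)=2(1-w)$. So \eqref{dc} equals $-2(1-w)(h'-\phi h'')$, and the real moment map equation gives
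\[
\int_1^b\big[(s-\hat s)h-(1-w)(h'-\phi h'')\big]\,x\,dx=0.
\]
Take $h$ with compact support in $(1,b)$ and use \eqref{scal}. We obtain $y''+(xw)'+2\kappa x=0$. At $x=1$ we have $w=1$ and $y'=1$, which gives \eqref{ode1}.

Finally, $x^4w(1-w^2)=|c|^2e^ty$. The logarithmic derivative of the right hand side is $1/\phi+y'/y=P/y$. This gives \eqref{ode2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:closed}}

Suppose a solution exists with $b\ge4$, so that $\kappa\le2/15$. Put $S=(x^2-1)/2$, and consider the weighted mean
\[
u(x)=\frac1S\int_1^x\tau\,w(\tau)\,d\tau\le1.
\]
By \eqref{ode1}, $y=\int_1^xP-Su$. The condition $y(b)=0$ then gives
\begin{equation}\label{ub}
u(b)=\frac{4(2b+1)}{3(b+1)^2}<\frac12.
\end{equation}
In particular $c\ne0$, so $0<w<1$ on $(1,b)$. We show that $u$ cannot decrease this far. Define
\[
k(w)=\frac{3w^2-1}{w(1+w)}=3-\frac1w-\frac2{1+w},\qquad\Theta=\frac{S(xP-4y)}{x^2y}.
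\]
The definition of $u$ and \eqref{ode2} give
\begin{equation}\label{ode3}
\frac Sx\,u'=w-u,\qquad-k(w)\,\frac Sx\,w'=(1-w)\,\Theta.
\end{equation}

\begin{lemma}\label{lem:ineq}
If $1<x<b$ and $u(x)\ge0.7$, then $\Theta>2(u-0.7)$ at $x$.
\end{lemma}

\begin{proof}
Let $d=u-0.7\in[0,0.3]$, and write $y=y_*-Sd$, where $y_*=\int_1^xP-0.7S$. Then $y\le y_*\le(x-1)(1.65-0.35x)$. Since $x^3-9x+8\ge8-6\sqrt3$ and $\kappa\le2/15$,
\[
xP-4y_*=1.4x^2-6x+6.6+\frac\kappa3(x^3-9x+8)\ge1.4x^2-6x+6.49=:q(x).
\]
As $y>0$, it is enough to prove that
\[
S\big(q(x)+4Sd\big)-2d\,x^2(x-1)(1.65-0.35x)>0.
\]
This expression is affine in $d$. It is positive for $d=0$, because $q$ has negative discriminant. For $d=0.3$, after division by $(x-1)/2$, it becomes
\[
2.42x^3-5.98x^2-0.11x+5.89\ \ge\ 2.42x^3-6.09x^2+5.89.
\]
The minimum of the right hand side for $x>0$ is $5.89-4(6.09)^3/\big(27(2.42)^2\big)>0.17$.
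\end{proof}

We also need the bound
\begin{equation}\label{kbound}
k(w)\le4\Big(\frac{1+2w}3-0.7\Big)\qquad(w>0).
\end{equation}
It follows by adding $\frac1w+2w\ge2\sqrt2$ and $\frac2{1+w}+\frac23(1+w)\ge\frac4{\sqrt3}$, since $2\sqrt2+\frac4{\sqrt3}>\frac{77}{15}$.

As $x\to1$, both $e^t$ and $\phi$ vanish to first order in $x-1$. Hence $1-w\sim c_1(x-1)^2$ and $1-u\sim\frac13c_1(x-1)^2$, with $c_1>0$. So there is a maximal interval $(1,x_1)\subset(1,b)$ on which
\[
w>\frac1{\sqrt3}\qquad\text{and}\qquad3u>1+2w.
\]
At $x_1$ we have $u\ge\frac13\big(1+\frac2{\sqrt3}\big)>0.7$, so $x_1<b$ by \eqref{ub}. Lemma \ref{lem:ineq} and \eqref{kbound} give $2\Theta>k(w)\ge0$ at $x_1$. The second equation in \eqref{ode3} then forces $k(w)\ne0$, that is, $w(x_1)>1/\sqrt3$. By maximality, $3u=1+2w$ at $x_1$. At this point \eqref{ode3} gives
\[
\frac Sx\,(3u-2w)'=(1-w)\Big(\frac{2\Theta}{k(w)}-1\Big)>0.
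\]
This is impossible, since $3u-2w-1$ is positive to the left of $x_1$ and vanishes at $x_1$. \qed

\begin{thebibliography}{SS21}
\bibitem[BG]{BG} O. Biquard and P. Gauduchon, \emph{Hyper-K\"ahler metrics on cotangent bundles of Hermitian symmetric spaces}, in Geometry and Physics (Aarhus, 1995), Dekker, 1997.
\bibitem[CHI]{CHI} W. Cao, J. Hirsch and D. Inauen, \emph{A Nash--Kuiper theorem for isometric immersions beyond Borisov's exponent}, arXiv:2503.13867.
\bibitem[Do97]{Do97} S. K. Donaldson, \emph{Remarks on gauge theory, complex geometry and 4-manifold topology}, in Fields Medallists' Lectures, World Scientific, 1997.
\bibitem[Do03]{Do03} S. K. Donaldson, \emph{Moment maps in differential geometry}, Surveys in Differential Geometry VIII, International Press, 2003.
\bibitem[Fu]{Fu} A. Fujiki, \emph{Moduli space of polarized algebraic manifolds and K\"ahler metrics}, Sugaku Expositions 5 (1992).
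\bibitem[HMS]{HMS} P. Haj{\l}asz, J. Mirra and A. Schikorra, \emph{H\"older continuous mappings, differential forms and the Heisenberg groups}, arXiv:2503.11506.
\bibitem[Ha]{Ha} R. S. Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. 7 (1982).
\bibitem[Hi]{Hi} N. J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987).
\bibitem[Ho]{Ho} T. Hodge, \emph{Hyperk\"ahler geometry and Teichm\"uller space}, PhD thesis, Imperial College London, 2005.
\bibitem[K\"a]{Ka} A. K\"all\'en, \emph{Isometric embedding of a smooth compact manifold with a metric of low regularity}, Ark. Mat. 16 (1978).
\bibitem[Na54]{Na54} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954).
\bibitem[Na56]{Na56} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. 63 (1956).
\bibitem[Sc20]{Sc20} C. Scarpa, \emph{The Hitchin-cscK system}, PhD thesis, SISSA, arXiv:2010.07728.
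\bibitem[Sc23]{Sc23} C. Scarpa, \emph{Scalar curvature and deformations of complex structures}, J. Reine Angew. Math. 797 (2023), 255--283.
\bibitem[SS18]{SS18} C. Scarpa and J. Stoppa, \emph{Scalar curvature and an infinite-dimensional hyperk\"ahler reduction}, arXiv:1811.01694.
\bibitem[SS20]{SS20} C. Scarpa and J. Stoppa, \emph{The HcscK equations in symplectic coordinates}, arXiv:2006.06250.
\bibitem[SS21]{SS21} C. Scarpa and J. Stoppa, \emph{Solutions to Donaldson's hyperk\"ahler reduction on a curve}, J. Geom. Anal. 31 (2021), 2871--2889.
\end{thebibliography}
\end{document}
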